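\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}\z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Wasserstein isometries via affine maps]{Isometries of Wasserstein spaces over CAT(0) spaces via affine maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quadratic Wasserstein space over a complete CAT$(0)$ space is isometrically rigid if and only if the space does not split off a line, and that the real line is the only complete CAT$(0)$ space with exotic Wasserstein isometries. This answers a question of Kloeckner. For every other exponent $1<p<\infty$, rigidity always holds.
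\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}

Let $\cP_p(X)$ denote the $p$-Wasserstein space over a complete metric space $X$. Every isometry $\varphi$ of $X$ induces an isometry $\varphi_\#$ of $\cP_p(X)$ by push-forward. If there are no others, $\cP_p(X)$ is \textit{isometrically rigid}. An isometry $\Phi$ of $\cP_p(X)$ is \textit{shape-preserving} if each $\Phi(\mu)$ is the push-forward of $\mu$ under an isometry of $X$, which may depend on $\mu$. Otherwise it is \textit{exotic}. Isometries are always surjective.

Our CAT$(0)$ spaces are complete, but need not be locally compact, finite-dimensional or geodesically complete. We call such a space an \textit{interval} if it is isometric to a subset of $\R$. Every CAT$(0)$ space splits canonically as $X=H\times X_0$, where $H$ is a Hilbert space and $X_0$ does not split off a line. For an orthogonal transformation $R\in O(H)$, let $\Phi_R$ rotate each measure about its own mean:
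\[
\Phi_R(\mu):=\big((h,x_0)\mapsto(\bar h+R(h-\bar h),x_0)\big)_\#\mu,\qquad \bar h:=\int h\,d\mu .
\]
This is an isometry of $\cP_2(X)$. We prove:

\begin{introthm}\label{main}
Let $X$ and $Y$ be CAT$(0)$ spaces, where $X=H\times X_0$ is not an interval. Let $1<p<\infty$ and let $\Phi\colon\cP_p(X)\to\cP_p(Y)$ be an isometry. Then there is a unique isometry $\varphi\colon X\to Y$ such that:
\begin{enumerate}
\item if $p=2$, then $\Phi=\varphi_\#\circ\Phi_R$ for a unique $R\in O(H)$;
\item if $p\neq2$, then $\Phi=\varphi_\#$.
\end{enumerate}
\end{introthm}

Intervals have been treated before. Kloeckner \cite{Klo} found exotic isometries of $\cP_2(\R)$. In all other cases with $1<p<\infty$, the Wasserstein space over an interval is isometrically rigid: see \cite{GTV20} for the line and compact intervals, and \cite{CGKS} for the ray. Hence:

\begin{introcor}\label{cor}
Let $X$ be a CAT$(0)$ space and $1<p<\infty$. Then $\cP_p(X)$ fails to be isometrically rigid if and only if $p=2$ and $X$ splits off a line. It has exotic isometries if and only if $p=2$ and $X=\R$.
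\end{introcor}

The background to this result is \textbf{Kloeckner's question} at the end of \cite{Klo}: is there a Polish space, or a Hadamard space, other than $\R$ whose quadratic Wasserstein space has exotic isometries? Geh\'er, Titkos and Virosztek \cite{GTV22} gave a Polish example, a snowflaked interval. Corollary~\ref{cor} answers the question for Hadamard spaces in the negative. The role of the hypotheses is discussed in Section~\ref{ness}.

Several cases of Theorem~\ref{main} are known. Kloeckner \cite{Klo} determined the isometries of $\cP_2(\R^n)$, and \cite{GTV22} covers separable Hilbert spaces and all exponents. Bertrand and Kloeckner \cite{BK} proved that $\cP_2(X)$ is rigid for locally compact, geodesically complete, negatively curved $X$, including trees. Che, Galaz-Garc\'ia, Kerin and Santos-Rodr\'iguez \cite{CGKS} showed that a Hilbert factor prevents rigidity for $p=2$. The closest result is Lenze's recent theorem \cite{LenW}: over a complete Riemannian manifold $M$, the space $\cP_2(M)$ is rigid exactly when $M$ has no Euclidean factor, and it has no exotic isometries unless $M=\R$. See also \cite{San} for positively curved manifolds and \cite{BSTV} for generic exponents.

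These results leave open singular spaces in which flat and curved or branching regions occur together. Theorem~\ref{main} includes all Euclidean buildings, complete CAT$(0)$ cube complexes and products of trees, as well as all their closed convex subsets.

\subsection{General Strategy}

The main case is $p=2$, where we have to produce a Hilbert factor from an isometry of $\cP_2(X)$. We follow the idea of Lenze's characterization of higher rank via affine maps \cite{LenA}. There, an affine map is shown to have the same reparametrization factor on asymptotic rays. This turns the factor into a global invariant, and Stadler's theorem \cite{Sta} then forces special geometry. We have neither rays nor a group action, so we adapt the mechanism. Asymptotic rays are replaced by equidistant segments, the invariant is the displacement of a Clifford translation, and the splitting comes from such translations. That isometries of spaces built from $X$ can be studied through affine maps on $X$ is also the theme of \cite{LenL}.

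As in \cite{Klo,BK}, we first deal with Dirac measures, then with measures supported on a geodesic, and finally with all measures. In Section~\ref{sec_dirac} we show that $\mu$ is a Dirac measure exactly when $W_p^p(\mu,\cdot)$ is convex along geodesics. We may therefore assume that $\Phi$ fixes all Dirac measures.

In Section~\ref{sec_flat} we enclose each segment in a flat convex set $K$ with $\Phi(\cP_2(K))=\cP_2(K)$. By the Hilbert space case, $\Phi$ acts there by rotations about means. The rotation might depend on $K$, and the affine maps of Section~\ref{sec_affine} remove this dependence. We place a light atom at $y$ and a heavy one at $x$, and let $s_x(y)$ be the limit position of the light atom after applying $\Phi$. The map $s_x(y)$ is an isometry in $y$ and affine in $x$. Comparing reparametrization factors shows that every $s_{x'}\circ s_x^{-1}$ is a Clifford translation.

For $p\neq2$, a direct argument in Section~\ref{sec_p} shows that measures with two atoms are fixed. In Section~\ref{sec_proof} we see that these measures determine all others.

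\section{Preliminaries}

General references are \cite{BH,Stu,Vil}.

\subsection{Metric spaces}

We write $|xy|$ for the distance and $[x,y]$ for the segment between two points of a CAT$(0)$ space $X$. Local geodesics in $X$ are geodesics. For $o\in X$ and $t\in[0,1]$, let $c_{o,t}(x)$ be the point of $[o,x]$ at distance $t|ox|$ from $o$.

\paragraph{Flat sets}
If $w$ is the midpoint of $[u,v]$, the CAT$(0)$ inequality reads
\[
\Delta(x;u,v):=\tfrac12|xu|^2+\tfrac12|xv|^2-\tfrac14|uv|^2-|xw|^2\geq0 .
\]
Equivalently, $|x\sigma(t)|^2-t^2$ is convex along every unit speed geodesic $\sigma$. If $\Delta(x;u,v)=0$, this function is affine along $[u,v]$, so the angle at $u$ equals its comparison angle. By the Flat Triangle Lemma \cite[II.2.9]{BH}, the three points then span a Euclidean triangle. In particular, the condition $\Delta(x;u,v)=0$ is symmetric in $x,u,v$.

We call a separable closed convex set $K\subset X$ \textit{flat} if $\Delta$ vanishes on all triples in $K$. The following fact is well known.

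\begin{lemma}\label{hilb}
A flat set is isometric to a closed convex subset of a separable Hilbert space.
\end{lemma}

\begin{proof}
Fix $o\in K$ and put $k(x,y):=\frac12(|ox|^2+|oy|^2-|xy|^2)$. This kernel is affine along geodesics in each variable. Hence every convex combination of the functions $k(x,\cdot)$ has the form $k(u,\cdot)$ with $u\in K$. Since $k(o,\cdot)=0$, any linear combination $\sum c_ik(x_i,\cdot)$ equals $C(k(u,\cdot)-k(v,\cdot))$ for some $C\geq0$ and $u,v\in K$. Then $\sum c_ic_jk(x_i,x_j)=C^2|uv|^2\geq0$. So there is a map $\iota$ into a Hilbert space with $\langle\iota x,\iota y\rangle=k(x,y)$. It preserves distances, and its image is convex because $K$ is geodesic.
\end{proof}

\paragraph{Affine maps}
A map is \textit{affine} if it sends constant speed geodesics to constant speed geodesics, where speed zero is allowed. The ratio of the speeds is the \textit{reparametrization factor} of the geodesic. Projections of a metric product onto its factors are affine \cite[I.5.3]{BH}, and so are pointwise limits of affine maps. The next lemma is our substitute for the comparison of asymptotic rays in \cite[Section 5]{LenA}.

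\begin{lemma}\label{factor}
Let $f,f'\colon X\to X$ be affine maps of a CAT$(0)$ space such that $|f(x)f'(x)|$ does not depend on $x$. Then $f$ and $f'$ have the same reparametrization factor on every geodesic.
\end{lemma}

\begin{proof}
Let $[u,v]$ and $[u',v']$ be the images of a segment, with midpoints $w$ and $w'$. Applying the CAT$(0)$ inequality twice gives
\[
4|ww'|^2\leq|uu'|^2+|vv'|^2+|uv'|^2+|vu'|^2-|uv|^2-|u'v'|^2 .
\]
Reshetnyak's quadruple inequality \cite[Proposition 2.4]{Stu} states that
\[
|uv'|^2+|vu'|^2\leq|uu'|^2+|vv'|^2+2|uv||u'v'|.
\]
Since $|uu'|=|vv'|=|ww'|$, these inequalities yield $(|uv|-|u'v'|)^2\leq0$.
\end{proof}

A \textit{Clifford translation} is an isometry that moves all points by the same distance.

\begin{theorem}[{\cite[II.6.15]{BH}}]\label{cliff}
A CAT$(0)$ space splits as $X=H\times X_0$, with $H$ a Hilbert space, in such a way that its Clifford translations are exactly the translations of $H$. Every isometry of $X$ is a product of isometries of $H$ and $X_0$.
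\end{theorem}

\subsection{Wasserstein spaces}

Let $1<p<\infty$. The space $\cP_p(X)$ consists of the Borel probability measures with finite $p$-th moment that are concentrated on a separable set. The distance $W_p(\mu,\nu)$ is the $p$-th root of the minimum of $\int|xy|^p\,d\pi$ over all couplings $\pi$ of $\mu$ and $\nu$. This space is complete, and finitely supported measures are dense in it. If $K\subset X$ is closed and separable, then so is $\cP_p(K)\subset\cP_p(X)$.

The \textit{potential} of $\mu$ is the function
\[
F_\mu(z):=W_p^p(\mu,\delta_z)=\int|xz|^p\,d\mu(x).
\]

\begin{lemma}\label{geod}
Let $o$ be a point of a CAT$(0)$ space $X$. Then $W_p^p(\delta_o,\cdot)$ is convex along every geodesic of $\cP_p(X)$, and $t\mapsto(c_{o,t})_\#\mu$ is the only geodesic from $\delta_o$ to $\mu$.
\end{lemma}

\begin{proof}
Let $(\mu_t)_{t\in[0,1]}$ be a geodesic and fix $t$. Gluing optimal couplings gives random points $\xi_0,\xi_t,\xi_1$ with laws $\mu_0,\mu_t,\mu_1$. Equality holds in the triangle inequality and in Minkowski's inequality, so $\xi_t=c_{\xi_0,t}(\xi_1)$ almost surely. This gives uniqueness when $\mu_0=\delta_o$, and the stated curve is clearly a geodesic. Convexity follows from the convexity of $|o\,\cdot|^p$ on $X$.
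\end{proof}

We call an isometry $\Phi$ of $\cP_p(X)$ \textit{normalized} if it fixes every Dirac measure. In that case, by Lemma~\ref{geod},
\begin{equation}\label{inv}
F_{\Phi(\mu)}=F_\mu\qquad\text{and}\qquad\Phi\circ(c_{o,t})_\#=(c_{o,t})_\#\circ\Phi .
\end{equation}

\paragraph{Two-point measures}
For $a\in(0,1)$ put $\omega_a(x,y):=(1-a)\delta_x+a\delta_y$. The couplings of two such measures form a segment, on which the cost is affine. So for $a<\frac12$,
\begin{equation}\label{two}
W_p^p\big(\omega_a(x,y),\omega_a(x',y')\big)=\min\left\{
\begin{aligned}
&(1-a)|xx'|^p+a|yy'|^p,\\
&(1-2a)|xx'|^p+a|xy'|^p+a|yx'|^p
\end{aligned}\right\}.
\end{equation}
Thus $\omega_a\colon X\times X\to\cP_p(X)$ is a homeomorphism onto its image. Every point off the diagonal of $X\times X$ has a neighbourhood in which the minimum is given by the first expression.

\paragraph{Rotations}
Let $\pi$ couple two measures on $H\times X_0$ whose means in $H$ are $\bar h$ and $\bar h'$. Then
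\[
\int|h-h'|^2\,d\pi=|\bar h-\bar h'|^2+\int|(h-\bar h)-(h'-\bar h')|^2\,d\pi .
\]
It follows that each $\Phi_R$ is a normalized isometry of $\cP_2(H\times X_0)$. For $c\in\R$ and $r,r'>0$, let $\mu(c;r,r')$ be the probability measure on $\{c-r,c+r'\}$ with mean $c$. Its variance is $rr'$.

\begin{theorem}[\cite{Klo}; \cite{GTV22} in infinite dimension]\label{Hcase}
Let $E$ be a separable Hilbert space and $\Psi$ a normalized isometry of $\cP_2(E)$.
\begin{enumerate}
\item If $\dim E\geq2$, then $\Psi=\Phi_R$ for some $R\in O(E)$.
\item If $E=\R$, there is $\kappa>0$ such that one of the two formulas
\[
\text{\rm(a)}\ \ \Psi\mu(c;r,r')=\mu(c;\kappa r,r'/\kappa),\qquad
\text{\rm(b)}\ \ \Psi\mu(c;r,r')=\mu(c;\kappa r',r/\kappa)
\]
holds for all $c,r,r'$. If $\kappa=1$, then $\Psi=\Phi_{\pm1}$.
\end{enumerate}
\end{theorem}

\section{Dirac measures}\label{sec_dirac}

Call $\mu\in\cP_p(X)$ a \textit{convex point} if $W_p^p(\mu,\cdot)$ is convex along every geodesic of $\cP_p(X)$. If $X$ is an interval, quantile functions identify $\cP_p(X)$ with a convex subset of $L^p(0,1)$, and every point is convex. The following is a pointwise counterpart of the fact that $\cP_2(X)$ is CAT$(0)$ only over intervals, for which see \cite{BMNN}.

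\begin{proposition}\label{dirac}
If the CAT$(0)$ space $X$ is not an interval, then the convex points of $\cP_p(X)$ are exactly the Dirac measures.
\end{proposition}

\begin{proof}
Dirac measures are convex points by Lemma~\ref{geod}. Let $\mu$ be a convex point whose support contains two points $x\neq y$. We show that $X$ is an interval.

Let $\sigma$ be a compact unit speed geodesic containing $x=\sigma(t_x)$ and $y=\sigma(t_y)$, with $t_x<t_y$. We claim that each interior point $o=\sigma(t_0)$ has a neighbourhood in $X$ that is contained in $\sigma$. Suppose instead that $z_n\to o$ with $z_n\notin\sigma$.

For small $s>0$ put $u_\pm(q):=|q\,\sigma(t_0\pm s)|^p-|qo|^p$. With $\psi(t):=|t|^p$ we have
\[
u_+(y)+u_-(x)=s\big(\psi'(t_0-t_y)-\psi'(t_0-t_x)\big)+o(s).
\]
Since $\psi'$ is strictly increasing, we can fix $s$ such that this is negative. By continuity there are $a\in(0,\frac12)$ and measures $\mu_\pm\leq\mu$ of mass $a$, concentrated near $y$ and $x$ respectively, such that
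\begin{equation}\label{neg}
\int u_+\,d\mu_++\int u_-\,d\mu_-<0 .
\end{equation}

Put $G_z(t):=W_p^p(\mu,\omega_a(z,\sigma(t)))$. By \eqref{two}, the curve $t\mapsto\omega_a(z_n,\sigma(t))$ is a local geodesic of constant speed. So $G_{z_n}$ is convex, and hence so is the limit $G_o$. Now $G_o(t_0)=F_\mu(o)$. Transporting $\mu_\pm$ to $\sigma(t_0\pm s)$ and the rest of $\mu$ to $o$ shows that
\[
G_o(t_0\pm s)\leq F_\mu(o)+\int u_\pm\,d\mu_\pm .
\]
By \eqref{neg}, this contradicts the convexity of $G_o$. The claim follows.

Let $w$ be the midpoint of $[x,y]$. By the claim, a geodesic starting at $w$ can leave a segment containing $[x,y]$ only through one of its endpoints. So if $z\notin[x,y]$, then $[w,z]$ passes through $y$ or $x$, and accordingly $[x,z]$ or $[z,y]$ extends $[x,y]$. For the same reason, any two extensions of $[x,y]$ beyond $y$ are nested, and so are any two extensions beyond $x$. An extension beyond $x$ and one beyond $y$ together form a local geodesic, hence a geodesic. Thus $X$ is an increasing union of segments, that is, an interval.
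\end{proof}

\section{Invariant flat sets}\label{sec_flat}

In this section and the next, $p=2$, the CAT$(0)$ space $X$ is not an interval, and $\Phi$ is a normalized isometry of $\cP_2(X)$.

The potential $F_\mu$ attains its minimum $V_\mu$ at a unique point $b$, the \textit{barycenter}, and the variance inequality
\begin{equation}\label{var}
F_\mu(z)\geq V_\mu+|zb|^2
\end{equation}
holds for all $z$ \cite[Propositions 4.3 and 4.4]{Stu}. Integrating gives $\int F_\mu\,d\mu\geq2V_\mu$. We call $\mu$ \textit{flat} if equality holds. This property depends only on the potential: if $F_\mu=F_\nu$, then $V_\mu=V_\nu$, and by Fubini's theorem
\[
\int F_\mu\,d\mu=\int F_\nu\,d\mu=\int F_\mu\,d\nu=\int F_\nu\,d\nu .
\]

\begin{lemma}\label{flatm}
A measure $\mu\in\cP_2(X)$ is flat if and only if the closed convex hull of its support is flat.
\end{lemma}

\begin{proof}
Let $K$ be the hull. It contains $b$, because the projection onto $K$ does not increase $F_\mu$. If $K$ is flat, then $b$ is the mean of $\mu$ in the sense of Lemma~\ref{hilb}. Equality then holds in \eqref{var} on $K$, so $\mu$ is flat.

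Conversely, let $\mu$ be flat, with support $S$. Then equality holds in \eqref{var} on $S\cup\{b\}$. For $u,v\in S\cup\{b\}$ with midpoint $w$, this gives
\begin{equation}\label{defect}
\int\Delta(x;u,v)\,d\mu(x)+\big(F_\mu(w)-V_\mu-|wb|^2\big)=\Delta(b;u,v).
\end{equation}
Both terms on the left are non-negative. For $v=b$ the right side vanishes, so $\Delta(x;u,b)=0$ for all $x,u\in S$. By symmetry, $\Delta(b;u,v)=0$ for all $u,v\in S$. Using \eqref{defect} again, we find that $\Delta$ vanishes on $S$, and that $F_\mu(w)=V_\mu+|wb|^2$ for each midpoint $w$ of two points of $S$.

For such a $w$, the measure $\mu':=\frac12\mu+\frac12\delta_w$ is again flat. Indeed,
\[
\int F_{\mu'}\,d\mu'=\tfrac12V_\mu+\tfrac12F_\mu(w)=V_\mu+\tfrac12|wb|^2,
\]
while \eqref{var} gives $2F_{\mu'}(z)\geq V_\mu+|zb|^2+|zw|^2\geq V_\mu+\frac12|wb|^2$ for all $z$. By induction, every finite set of iterated midpoints of $S$ lies in the support of a flat measure. So $\Delta$ vanishes on these points. They are dense in $K$, and therefore $K$ is flat.
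\end{proof}

\begin{lemma}\label{invK}
Every flat set $K_0$ lies in a flat set $K$ with $\Phi(\cP_2(K))=\cP_2(K)$. If $K$ is realized in a Hilbert space $E$ that it spans affinely, then $\Phi|_{\cP_2(K)}$ extends to a normalized isometry of $\cP_2(E)$.
\end{lemma}

\begin{proof}
Given a flat set $K_j$, choose a dense sequence $(\mu_i)$ in $\cP_2(K_j)$. Choose weights $\lambda_i>0$ with sum $1$ such that $\mu:=\sum\lambda_i\mu_i$ has finite second moment. By \eqref{inv}, the measure
\[
\nu:=\sum_i\tfrac{\lambda_i}{3}\big(\mu_i+\Phi(\mu_i)+\Phi^{-1}(\mu_i)\big)
\]
has the same potential as the flat measure $\mu$. By Lemma~\ref{flatm}, the closed convex hull $K_{j+1}$ of $\supp\nu$ is flat. It contains $K_j$, and by density $\Phi^{\pm1}(\cP_2(K_j))\subset\cP_2(K_{j+1})$. The closure $K$ of $\bigcup_jK_j$ has the required properties.

Place the origin of $E$ at the mean of a measure with support $K$. A continuous linear functional that is non-negative on $K$ then vanishes on $K$, and hence on $E$. So the convex cone $\bigcup_{t\geq1}tK$ is dense in $E$. Let $D_t$ be the push-forward under multiplication by $t$. By \eqref{inv}, the isometries $D_t\circ\Phi\circ D_{1/t}$ of the nested spaces $\cP_2(tK)$, $t\geq1$, extend one another. The union of these spaces is dense in $\cP_2(E)$, so we obtain the extension by continuity.
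\end{proof}

\begin{proposition}\label{rot}
Any two points of $X$ lie in a flat set $K\subset E$ such that $\Phi(\cP_2(K))=\cP_2(K)$ and $\Phi=\Phi_R$ on $\cP_2(K)$ for some $R\in O(E)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{invK} to a non-degenerate segment containing the two points. By Theorem~\ref{Hcase}, we only have to exclude the case $E=\R$ with $\kappa\neq1$. Assume that it occurs.

First, $K=\R$. Suppose that $0$ is a left endpoint of $K$, and consider $\mu(r;r,r')$ with $r+r'$ small. In case (a), one of $\Phi^{\pm1}$ produces an atom at $r-\max(\kappa,1/\kappa)r<0$. In case (b), $\Phi$ produces an atom at $r-\kappa r'$, which is negative for $r\ll r'$. Both contradict the invariance of $\cP_2(K)$. Right endpoints are excluded in the same way.

So $K$ is a line $\ell\colon\R\to X$. As $X$ is not an interval, there is a point $z\notin K$. The function $g(s):=|z\ell(s)|^2-s^2$ is convex and grows at most linearly. Let $\alpha_\pm$ be its slopes at $\pm\infty$. Since $\Phi$ preserves the mean, the variance and the potential of $\mu(c;r,r')$, it also preserves
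\[
\int g\,d\mu(c;r,r')=\frac{r'g(c-r)+r\,g(c+r')}{r+r'} .
\]
Letting $r\to\infty$, we obtain for all $c\in\R$ and $r'>0$
\[
g(c+r')-\alpha_-r'=
\begin{cases}
g(c+r'/\kappa)-\alpha_-r'/\kappa&\text{in case (a)},\\
g(c-\kappa r')+\alpha_+\kappa r'&\text{in case (b)}.
\end{cases}
\]
In either case all difference quotients of $g$ are equal, so $g$ is affine. Thus $|z\ell(s)|^2=(s-s_0)^2+h^2$ with $h>0$.

It follows that $z$, $\ell(-1)$ and $\ell(1)$ span a non-degenerate Euclidean triangle. Apply Lemma~\ref{invK} to this triangle. By Theorem~\ref{Hcase}(1), the image of $\mu(0;1,1)$ has two atoms of equal mass. But this image is $\mu(0;\kappa,1/\kappa)$, a contradiction.
\end{proof}

\section{Affine maps from Wasserstein isometries}\label{sec_affine}

We now show that the rotations of Proposition~\ref{rot} all come from a single rotation of the Hilbert factor.

\begin{proposition}\label{quad}
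There is $R\in O(H)$ such that $\Phi$ and $\Phi_R$ agree on all two-point measures.
\end{proposition}

\begin{proof}
Let $x,y\in X$ and $a\in(0,\frac12)$. Choose $K\ni x,y$ as in Proposition~\ref{rot}, and denote the rotation by $R_K$. Then $\Phi(\omega_a(x,y))=\omega_a(x_a,y_a)$, where
\[
x_a=x+a(1-R_K)(y-x),\qquad y_a=x_a+R_K(y-x).
\]
As $\omega_a$ is injective, the pair $T_a(x,y):=(x_a,y_a)$ does not depend on the choice of $K$. Neither does
\begin{equation}\label{sx}
s_x(y):=\lim_{a\to0}y_a=x+R_K(y-x)\in K .
\end{equation}

Give $X\times X$ the product metric whose square is $(1-a)|xx'|^2+a|yy'|^2$. We claim that $T_a$ is an isometry of this space. By \eqref{two} and the same construction for $\Phi^{-1}$, it is a homeomorphism. It fixes the diagonal pointwise and is a local isometry away from it. The diagonal is convex, so a segment meets it in a connected set. Hence $T_a$ preserves the length of every segment and is $1$-Lipschitz. The same holds for its inverse, which proves the claim.

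This has two consequences. First, let $T_a(x,y')=(x_a',y_a')$. Then
\[
(1-a)|x_ax_a'|^2+a|y_ay_a'|^2=a|yy'|^2,
\]
and $|x_ax_a'|\leq2a(|xy|+|xy'|)$. Dividing by $a$ and letting $a\to0$ gives
\begin{equation}\label{iso}
|s_x(y)\,s_x(y')|=|yy'| .
\end{equation}
The point $x+R_K^{-1}(y-x)$ lies in $K$, by \eqref{sx} for $\Phi^{-1}$, and $s_x$ sends it to $y$. So $s_x$ is an isometry of $X$, and it fixes $x$.

Second, fix $y$. The map $x\mapsto y_a$ is the composition of $x\mapsto(x,y)$, the isometry $T_a$, and a projection, so it is affine. Hence the limit
\[
f_y\colon X\to X,\qquad f_y(x):=s_x(y),
\]
is affine as well.

By \eqref{iso}, the affine maps $f_y$ and $f_{y'}$ are at constant distance $|yy'|$. By Lemma~\ref{factor}, they have the same reparametrization factor on each segment $[x,x']$. In other words, $|s_x(y)\,s_{x'}(y)|$ does not depend on $y$. Thus $s_{x'}\circ s_x^{-1}$ is a Clifford translation for all $x,x'\in X$.

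By Theorem~\ref{cliff}, each $s_x$ is a product of isometries of $H$ and $X_0$, and any two of these maps differ by a translation of $H$. So they induce the same isometry of $X_0$. As $s_x(x)=x$ for all $x$, this isometry is the identity. They also have the same linear part $R\in O(H)$. Therefore $s_x$ is the rotation by $R$ about the $H$-coordinate of $x$.

Finally, let $\mu$ be any two-point measure, with barycenter $b$, and choose $K\supset\supp\mu$ as in Proposition~\ref{rot}. Then $b\in K$, and \eqref{sx} shows that $\Phi(\mu)=(s_b)_\#\mu$. The $H$-coordinate of $b$ is the mean of $\mu$ in $H$, so $\Phi(\mu)=\Phi_R(\mu)$.
\end{proof}

\section{The remaining exponents}\label{sec_p}

For $p\neq2$ we use the uniqueness theorem of Plotkin and Rudin (see \cite{Rud,KK}): if $p>0$ is not an even integer, a probability measure $\lambda$ on $\R$ with finite $p$-th moment is determined by the function $s\mapsto\int|s-u|^p\,d\lambda(u)$.

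\begin{proposition}\label{other}
Let $X$ be a CAT$(0)$ space and $1<p<\infty$ with $p\neq2$. Every normalized isometry $\Phi$ of $\cP_p(X)$ fixes all two-point measures.
\end{proposition}

\begin{proof}
Let $\mu=\omega_a(x,y)$ with $x\neq y$, and put $\nu:=\Phi(\mu)$. Fix an interior point $o$ of $[x,y]$. Parametrize this segment by arc length as $\sigma\colon[t_x,t_y]\to X$ with $\sigma(0)=o$, and put $\bar\mu:=(1-a)\delta_{t_x}+a\delta_{t_y}$. For $q\in X$ let $\rho:=|oq|$, and let $\beta_+$ and $\beta_-$ be the angles at $o$ between $[o,q]$ and $[o,y]$, $[o,x]$ respectively. If $q=o$, take both to be $\frac\pi2$. Then $\beta_++\beta_-\geq\pi$.

By \eqref{inv}, the measures $(c_{o,r})_\#\nu$ and $(c_{o,r})_\#\mu$ have the same potential. Evaluate it at $\sigma(\pm rs)$ for $s\geq0$, divide by $r^p$, and let $r\to0$. Comparison angles converge to angles, so dominated convergence gives
\begin{equation}\label{cone}
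\int(s^2+\rho^2-2s\rho\cos\beta_\pm)^{p/2}\,d\nu=\int|\pm s-u|^p\,d\bar\mu(u).
\end{equation}
Subtract $s^p$, divide by $s^{p-1}$, and let $s\to\infty$. For $s\geq1$ the resulting integrand on the left is dominated by $p\rho(1+\rho)^{p-1}$. Hence $\int\rho\cos\beta_\pm\,d\nu=\pm\int u\,d\bar\mu$. Adding the two identities and using $\cos\beta_++\cos\beta_-\leq0$, we find that $\rho\cos\beta_-=-\rho\cos\beta_+$ holds $\nu$-almost everywhere. With $t:=\rho\cos\beta_+$ and $h:=\rho\sin\beta_+$, equation \eqref{cone} becomes
\[
\int\big((s-t)^2+h^2\big)^{p/2}\,d\nu=\int|s-u|^p\,d\bar\mu(u)\qquad\text{for all }s\in\R .
\]

Let $\phi$ be an independent random angle in $(-\frac\pi2,\frac\pi2)$ with density $C\cos^p\phi$. By rotation invariance,
\[
\mathbb{E}\,|v-h\tan\phi|^p=C\int_{-\pi/2}^{\pi/2}|v\cos\phi-h\sin\phi|^p\,d\phi=(v^2+h^2)^{p/2}
\]
for all real $v$ and $h$. So the law $\lambda$ of $t+h\tan\phi$ satisfies
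\[
\int|s-u|^p\,d\lambda(u)=\int|s-u|^p\,d\bar\mu(u)\qquad\text{for all }s\in\R .
\]
If $p$ is not an even integer, the uniqueness theorem gives $\lambda=\bar\mu$. If $p\geq4$ is an even integer, comparing coefficients shows that $\lambda$ and $\bar\mu$ have the same first four moments. Then $\int(u-t_x)^2(u-t_y)^2\,d\lambda=0$ and the means agree, so again $\lambda=\bar\mu$.

The law of $\tan\phi$ has no atoms. Hence $h=0$ almost everywhere, and $t$ has law $\bar\mu$. In particular, $\nu$ gives mass at least $a$ to the sphere of radius $|oy|$ about $o$. Letting $o\to y$, we obtain $\nu(\{y\})\geq a$. In the same way $\nu(\{x\})\geq1-a$, so $\nu=\mu$.
\end{proof}

\section{Proof of the main result}\label{sec_proof}

\begin{lemma}\label{radon}
An isometry $\Psi$ of $\cP_p(X)$ that fixes all Dirac measures and all two-point measures is the identity.
\end{lemma}

\begin{proof}
By density, it suffices to show that $\nu:=\Psi(\mu)$ equals $\mu$ when $\mu$ is finitely supported. For $z,q\in X$ put $g_q(x):=|xz|^p-|xq|^p$. An optimal transport to $\omega_a(q,z)$ sends to $z$ a portion of mass $a$ on which $g_q$ is smallest. Thus
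\[
W_p^p(\mu,\omega_a(q,z))=F_\mu(q)+\int_0^aQ(u)\,du,
\]
where $Q$ is the quantile function of $(g_q)_\#\mu$. The same formula holds for $\nu$. As $a$ is arbitrary, $(g_q)_\#\mu=(g_q)_\#\nu$.

Suppose that $\mu\neq\nu$, and write $\mu-\nu=\mu'-\nu'$ with $\mu',\nu'$ non-negative and mutually singular. Then $\mu'$ is non-zero and finitely supported, and $(g_q)_\#\mu'=(g_q)_\#\nu'$ for all $q$. Fix $z$, choose an atom $x$ of $\mu'$ farthest from $z$, and put $r:=|zx|$.

If some $q\in\supp\nu'$ had $|zq|>r$, the open set $\{g_q>r^p\}$ would contain $q$ but no atom of $\mu'$, which is impossible. So both measures are supported in the closed ball of radius $r$ about $z$. On this ball, $g_x$ takes the value $r^p$ only at $x$. Hence $\nu'(\{x\})=\mu'(\{x\})>0$, contradicting mutual singularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The isometry $\Phi$ maps convex points onto convex points. By Proposition~\ref{dirac}, not all points of $\cP_p(X)$ are convex, so $Y$ is not an interval either. Applying the proposition to both spaces, we see that $\Phi$ maps Dirac measures onto Dirac measures. It therefore determines an isometry $\varphi\colon X\to Y$, and $\varphi_\#^{-1}\circ\Phi$ is normalized.

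If $p\neq2$, then $\varphi_\#^{-1}\circ\Phi$ is the identity by Proposition~\ref{other} and Lemma~\ref{radon}. If $p=2$, Proposition~\ref{quad} provides $R\in O(H)$ such that $\Phi_R^{-1}\circ\varphi_\#^{-1}\circ\Phi$ fixes all two-point measures. By Lemma~\ref{radon}, it is the identity. The map $\varphi$ is determined by the action on Dirac measures, and $R$ by the action on the measures $\omega_{1/3}(x,y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For intervals, this is contained in the results quoted before the corollary. Otherwise Theorem~\ref{main} applies. The maps $\varphi_\#\circ\Phi_R$ are shape-preserving, and $O(H)$ is trivial exactly when $X$ does not split off a line.
\end{proof}

\section{Necessity of assumptions and open questions}\label{ness}

Intervals must be excluded from Theorem~\ref{main} because of the exotic isometries of $\cP_2(\R)$. The proof uses this hypothesis twice: to recognize Dirac measures, and to find a point off the line in Proposition~\ref{rot}.

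Surjectivity is needed as well. If $H$ is infinite-dimensional and $R$ is a linear isometric embedding of $H$ that is not onto, the formula for $\Phi_R$ defines an isometric embedding of $\cP_2(H)$ into itself. It fixes all Dirac measures and is not surjective.

Corollary~\ref{cor} fails for $p=1$, since $\cP_1([0,1])$ has an isometry that does not preserve Dirac measures \cite{GTV20}. Giving $[0,1]$ the metric $|s-t|^{1/p}$ transfers this example to every $p>1$ \cite{GTV22}, so some geometric hypothesis on $X$ is necessary. We do not know whether $\cP_1(X)$ is rigid for every CAT$(0)$ space that is not an interval.

Finally, Theorem~\ref{main} and the Riemannian theorem of \cite{LenW} suggest asking whether a Hilbert factor is the only obstruction to the rigidity of $\cP_2(X)$ among all complete geodesic spaces with a local upper curvature bound. Our argument does not settle this, since it uses the global convexity of distance functions and the variance inequality.

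\end{document}
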